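\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of transience for the vacant set of random interlacements in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacant set $\V^u$ of random interlacements on $\Z^d$ has a unique infinite component when the intensity $u$ is below a critical value $u_*(d)$. Drewitz and Erhard showed that this component is transient if $u\le(1-\varepsilon)u_*(d)$ and $d$ is large in terms of $\varepsilon$. We give a short proof of their theorem, based on a second moment estimate for oriented paths. It needs no decoupling inequality, no sprinkling and no earlier estimate on $u_*(d)$. For large $d$ it yields transience for all $u\le u_*(d)-5$, as well as the bounds $\log d-4\le u_*(d)\le\log d+1$.
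\end{abstract}

\section{Introduction and the main result}\label{S1}

\subsection{Introduction}

Random interlacements at level $u\ge0$, defined by Sznitman \cite{Sz10}, are the trace $\mathcal I^u$ of a Poisson cloud of doubly infinite random walk trajectories in $\Z^d$, $d\ge3$. The law of the vacant set $\V^u=\Z^d\setminus\mathcal I^u$ is determined by
\begin{equation}\label{eq:vacant}
\P[K\subseteq\V^u]=e^{-u\capa(K)}\qquad\text{for all finite }K\subset\Z^d,
\end{equation}
where $\capa$ denotes capacity. Correlations decay only polynomially and the finite energy property fails, so that many arguments from Bernoulli percolation are unavailable.

By work of Sznitman \cite{Sz10} and of Sidoravicius and Sznitman \cite{SS09}, there is a threshold $u_*(d)\in(0,\infty)$ such that $\V^u$ almost surely has an infinite component for $u<u_*(d)$ and has none for $u>u_*(d)$. Teixeira \cite{Te09} proved that this component is unique; we call it $\V^u_\infty$. In two further papers Sznitman showed that $u_*(d)\sim\log d$ as $d\to\infty$. The lower bound is in \cite{Sz11a} and the upper bound is in \cite{Sz11b}.

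A basic question about an infinite subgraph of $\Z^d$ is whether it inherits transience from the lattice. R\'ath and Sapozhnikov \cite{RS11} showed that $\mathcal I^u$ does, for every $u>0$. For $\V^u_\infty$, Drewitz and Erhard \cite{DE16} proved transience in a range of levels that asymptotically fills the supercritical phase as $d\to\infty$. They start from the analysis of vacant components in hypercubes in \cite{Sz11a}, pass to large scales with a version of the decoupling inequality of \cite{Sz12} whose constants are tracked in $d$, and then reroute paths around bad regions as in \cite{ABBP06}.

More is known today. Building on the sharpness theorem of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira (\cite{DGRST23} and its two companion papers), Goswami, Rodriguez and Shulzhenko \cite{GRS25} established local uniqueness for all $d\ge3$ and $u<u_*(d)$. Together with the heat kernel bounds of Sapozhnikov \cite{Sa17}, this gives transience in the whole supercritical phase. That route consists of several long multi-scale arguments. Our purpose is to show that the theorem of \cite{DE16} follows from \eqref{eq:vacant} by a direct computation.

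\subsection{Main result}

We regard a subset of $\Z^d$ as a graph by joining nearest neighbors. A connected subset is \emph{transient} if it is infinite and simple random walk on this graph is transient. The following is Theorem 1.1 of \cite{DE16}.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ one can find $d_0(\varepsilon)$ with the following property. If $d\ge d_0(\varepsilon)$ and $0\le u\le(1-\varepsilon)u_*(d)$, then $\V^u_\infty$ is $\P$-almost surely transient.
\end{theorem}

The proof gives somewhat more: for all large $d$, transience holds whenever $0\le u\le u_*(d)-5$, and
\begin{equation}\label{eq:window}
\log d-4\le u_*(d)\le\log d+1 .
\end{equation}
In particular we recover the asymptotics of \cite{Sz11a,Sz11b}. We are not aware of an earlier estimate of $u_*(d)$ with bounded error. Our method does not reach levels arbitrarily close to $u_*(d)$, nor low dimensions, so it does not replace \cite{GRS25}.

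\subsection{Discussion}

We give each vacant oriented path from the origin a weight inversely proportional to its probability of being vacant, and use these weights as a flow. By \eqref{eq:vacant}, the second moment of the flow is governed by $\exp\{u(\capa(\gamma)+\capa(\gamma')-\capa(\gamma\cup\gamma'))\}$ for two independent oriented paths $\gamma,\gamma'$. The exponent is at most $u\sum_{y\in\gamma'}h_\gamma(y)$, where $h_\gamma(y)\in[0,1]$ is comparable to the probability that simple random walk from $y$ hits $\gamma$. An oriented path meets each hyperplane $x_1+\dots+x_d=\text{const}$ at most once, and this forces $h_\gamma$ to have expected sum $O(1/d)$ along the future of $\gamma'$. The second moment is therefore bounded when $e^u/d$ is small. This is all that is needed to handle the long range dependence.

Since Theorem \ref{thm:main} is phrased in terms of $u_*(d)$, an upper bound on $u_*(d)$ is needed as well. One could quote it from \cite{Sz11b}, as is done in \cite{DE16}. We include a one-page proof instead. Thus the only facts about interlacements that we import are their construction, their ergodicity, and the uniqueness of the infinite component.

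Several of the ideas are borrowed. The second moment method for oriented paths in high dimensions is due to Kesten and appears in Cox and Durrett \cite{CD83}, together with multinomial estimates like those in our appendix. Benjamini, Pemantle and Peres \cite{BPP98} used random oriented paths to build finite energy flows on Bernoulli clusters, and weighting by inverse probabilities is familiar from Lyons \cite{Ly92}. The passage from a first moment to an exponential moment in Lemma \ref{lem:exp} is Khas'minskii's argument \cite{Kh59}. Lemma \ref{lem:pair} is a variant of the mutual energy bound \cite[(1.33)]{Sz11a}. Our upper bound on $u_*(d)$ follows R\'ath's proof \cite{Ra15} that $u_*(d)<\infty$, in which the capacity of the leaves of a dyadic tree beats the number of such trees. To obtain the sharp order we put a path without chords at each leaf; a different local Peierls argument appears in \cite{Sz11b}.

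\medskip

Section \ref{S2} fixes notation and states an elementary estimate on sums of unit vectors, which is proved in Appendix \ref{A}. In Section \ref{S3} we reduce Theorem \ref{thm:main} to two propositions. These are proved, independently of each other, in Sections \ref{S4} and \ref{S5}.

\section{Notation and the model}\label{S2}

\subsection{Basic notation}

We write $|\cdot|_1$ for the $\ell^1$-norm, $B(x,r)$ for the closed $\ell^1$-ball in $\Z^d$, and $b_1,\dots,b_d$ for the standard basis. The \emph{height} of $x\in\Z^d$ is the sum of its coordinates. The letter $c$ stands for positive absolute constants, which may change from line to line, whereas $c_1$ is fixed. The phrase ``$d$ large'' means that $d$ exceeds an absolute constant.

Under $P_x$, the process $(X_k)_{k\ge0}$ is simple random walk started at $x$. Its Green function $g(x,y)=\sum_{k\ge0}P_x[X_k=y]$ is symmetric. For finite $K\subset\Z^d$ let $H_K=\inf\{k\ge0:X_k\in K\}$ and $\widetilde H_K=\inf\{k\ge1:X_k\in K\}$, and put
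\[
e_K(x)=P_x[\widetilde H_K=\infty]\quad(x\in K),\qquad \capa(K)=\sum_{x\in K}e_K(x).
\]
Decomposing at the last visit to $K$ gives $\sum_{y\in K}g(z,y)e_K(y)=1$ for $z\in K$. Summing over $z\in K$, we get
\begin{equation}\label{eq:caplower}
|K|\le\capa(K)\,\max_{y\in K}\sum_{z\in K}g(y,z).
\end{equation}

\subsection{Random interlacements}

Let $W^*$ be the space of doubly infinite nearest neighbor trajectories that tend to infinity in both time directions, taken modulo time shift. Let $W_K^*$ consist of those that visit $K$. By \cite[Theorem 1.1]{Sz10} there is a $\sigma$-finite measure $\nu$ on $W^*$ whose restriction to $W_K^*$, for each finite $K$, is the image of the measure $Q_K$ given by
\begin{equation}\label{eq:Q}
Q_K\big[(X_{-k})_{k\ge0}\in A,\ X_0=x,\ (X_k)_{k\ge0}\in A'\big]
=P_x[A,\ \widetilde H_K=\infty]\,P_x[A'],\qquad x\in K,
\end{equation}
and $Q_K[X_0\notin K]=0$. In particular $\nu(W_K^*)=\capa(K)$. Under $\P$, the set $\mathcal I^u$ is the union of the ranges of the trajectories in a Poisson process of intensity $u\nu$, whence \eqref{eq:vacant}. We use two facts, valid for all $d\ge3$ and $u\ge0$.
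\begin{itemize}
\item The law of $\V^u$ is invariant and ergodic under the translations of $\Z^d$ \cite[Theorem 2.1]{Sz10}.
\item Almost surely $\V^u$ has at most one infinite component \cite{Te09}.
\end{itemize}

\subsection{Sums of random unit vectors}

On an auxiliary space with probability $P$ and expectation $E$, let $U_1,U_2,\dots$ be independent and uniform on $\{b_1,\dots,b_d\}$. The \emph{oriented walk} is $S_j=U_1+\dots+U_j$, with $S_0=0$. For $m\ge1$ set
\[
\rho_m=\max_{\sigma\in\{-1,1\}^m}\ \max_{x\in\Z^d}P[\sigma_1U_1+\dots+\sigma_mU_m=x].
\]
A step of simple random walk is a uniform basis vector multiplied by an independent fair sign. Conditioning on the signs shows that $P_x[X_m=y]\le\rho_m$ for all $x,y$. The only random walk estimate we need is the following.

\begin{proposition}\label{prop:rho}
For $d$ large,
\[
\sum_{m\ge1}m\rho_m\le\frac4d\qquad\text{and}\qquad\sum_{m\ge3}m\rho_m\le\frac c{d^2}.
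\]
\end{proposition}

The proof, an application of Stirling's formula, is in Appendix \ref{A}.

\section{Proof of Theorem \ref{thm:main}}\label{S3}

\subsection{Auxiliary results}

\begin{proposition}[Existence of a transient component]\label{prop:trans}
For $d$ large and $0\le u\le\log d-4$, the set $\V^u$ almost surely has a transient component.
\end{proposition}

\begin{proposition}[Upper bound on the critical value]\label{prop:upper}
For $d$ large,
\[
u_*(d)\le\log(2d)+c\,d^{-1/2}\log d\le\log d+1 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main} given Propositions \ref{prop:trans} and \ref{prop:upper}}

Choose $d_0(\varepsilon)$ so that for $d\ge d_0(\varepsilon)$ both propositions apply and $\varepsilon(\log d+1)\ge5$. If $u\le(1-\varepsilon)u_*(d)$, then Proposition \ref{prop:upper} gives
\[
u\le(1-\varepsilon)(\log d+1)\le\log d-4 .
\]
By Proposition \ref{prop:trans}, $\V^u$ almost surely has a transient component. This component is infinite, so by uniqueness it is $\V^u_\infty$. \qed

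\medskip

The two propositions also give \eqref{eq:window}, and they give transience for $u\le u_*(d)-5$ because $u_*(d)-5\le\log d-4$.

\section{Proof of Proposition \ref{prop:trans} (existence of a transient component)}\label{S4}

Throughout this section $d$ is large and $0\le u\le\log d-4$. For $n\ge1$, let $\Pi_n$ be the set of the $d^n$ oriented paths $\gamma=(\gamma_0,\dots,\gamma_n)$, meaning that $\gamma_0=0$ and $\gamma_j-\gamma_{j-1}\in\{b_1,\dots,b_d\}$ for $1\le j\le n$. We identify a path with its set of vertices. The vertex $\gamma_j$ has height $j$ and $\ell^1$-norm $j$, and $(S_0,\dots,S_n)$ is uniformly distributed on $\Pi_n$. Define
\[
w(\gamma)=d^{-n}e^{u\capa(\gamma)}\,\one\{\gamma\subseteq\V^u\},\qquad
Z_n=\sum_{\gamma\in\Pi_n}w(\gamma),\qquad
\mathcal E_n=\sum_{\gamma,\gamma'\in\Pi_n}w(\gamma)w(\gamma')\,|\gamma\cap\gamma'| .
\]
By \eqref{eq:vacant}, $\E[Z_n]=1$.

\subsection{Proof of Proposition \ref{prop:trans} given an energy estimate}

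The following bound is proved in Section \ref{S4.2}.

\begin{proposition}[Bounded mean energy]\label{prop:energy}
For all $n\ge1$ one has $\E[\mathcal E_n]\le2e^{u+1}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
For $f:\Z^d\to\R$ and an edge $a=\{x,y\}$, write $|\nabla f(a)|=|f(x)-f(y)|$. Let $D(f)$ be the sum of $|\nabla f(a)|^2$ over the edges with both ends in $\V^u$, and set
\[
\mathcal C_n=\inf\big\{D(f):\ f(0)=1,\ f(x)=0\text{ whenever }|x|_1\ge n\big\}.
\]
Then $0\le\mathcal C_n\le2d$, and $\mathcal C_n$ decreases to a limit $\mathcal C_\infty$. This limit vanishes if $0\notin\V^u$ or if the component of the origin is finite. Otherwise, by Dirichlet's principle, it is the effective conductance between $0$ and infinity in that component, which is positive exactly when the component is transient; see \cite[Chapter 2]{LP16}.

For an edge $a$, let $\theta(a)$ be the total weight $w$ of the paths in $\Pi_n$ that use $a$. Then $\theta(a)=0$ unless both ends of $a$ are vacant. Two oriented paths have no more common edges than common vertices, so $\sum_a\theta(a)^2\le\mathcal E_n$. Every $f$ in the definition of $\mathcal C_n$ goes from $1$ to $0$ along each $\gamma\in\Pi_n$. Hence
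\[
Z_n\le\sum_{\gamma\in\Pi_n}w(\gamma)\sum_{a\text{ edge of }\gamma}|\nabla f(a)|
=\sum_a\theta(a)|\nabla f(a)|\le\sqrt{\mathcal E_n\,D(f)} .
\]
Thus $Z_n\le\sqrt{\mathcal E_n\mathcal C_n}$. Taking expectations and applying the Cauchy--Schwarz inequality once more,
\[
1=\E[Z_n]^2\le\E[\mathcal E_n]\,\E[\mathcal C_n]\le2e^{u+1}\,\E[\mathcal C_n].
\]
By bounded convergence $\E[\mathcal C_\infty]>0$. So $\V^u$ has a transient component with positive probability. This event is translation invariant, and by ergodicity it has probability one.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}\label{S4.2}

For finite $K\subset\Z^d$ and $y\in\Z^d$ put
\[
h_K(y)=\min\{1,\ 2P_y[H_K<\infty]\}.
\]
Note that $h_K=1$ on $K$. The first lemma bounds the correlation between two vacancy events in terms of this function.

\begin{lemma}\label{lem:pair}
For all finite $K,K'\subset\Z^d$,
\[
\capa(K)+\capa(K')-\capa(K\cup K')\le\sum_{y\in K'}h_K(y).
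\]
\end{lemma}

\begin{proof}
The left-hand side equals $\nu(W_K^*\cap W_{K'}^*)$, which is at most $\sum_{y\in K'}\nu(W_K^*\cap W_{\{y\}}^*)$. The term indexed by $y$ is at most $\capa(\{y\})\le1$. Moreover, a trajectory through $y$ that visits $K$ does so in its backward or in its forward half. So by \eqref{eq:Q}, applied to the set $\{y\}$, the same term is at most
\[
P_y[H_K<\infty,\ \widetilde H_{\{y\}}=\infty]+P_y[\widetilde H_{\{y\}}=\infty]\,P_y[H_K<\infty]\le2P_y[H_K<\infty].\qedhere
\]
\end{proof}

The second lemma is where the orientation of the paths is used.

\begin{lemma}\label{lem:exp}
If $\lambda\ge0$ and $e^\lambda\le d/16$, then for all $n\ge1$ and $\gamma\in\Pi_n$,
\[
E\Big[\exp\Big\{\lambda\sum_{j=0}^nh_\gamma(S_j)\Big\}\Big]\le2e^\lambda .
\]
\end{lemma}

\begin{proof}
Let $X$ be a simple random walk from $0$, independent of $S$. Fix $y\in\Z^d$, $j\ge1$ and $k\ge0$, and condition on the signs of the steps of $X$. Then $S_j+X_k$ is a sum of $j+k$ independent uniform basis vectors with prescribed signs, so the height of $y+S_j+X_k$ is deterministic. As $\gamma$ has at most one vertex of that height,
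\[
P[y+S_j+X_k\in\gamma]\le\rho_{j+k}.
\]
By a union bound over $k$ and Proposition \ref{prop:rho}, it follows that for every $y\in\Z^d$,
\begin{equation}\label{eq:first}
\sum_{j\ge1}E[h_\gamma(y+S_j)]\le2\sum_{j\ge1}\sum_{k\ge0}\rho_{j+k}=2\sum_{m\ge1}m\rho_m\le\frac8d .
\end{equation}

By convexity, $e^{\lambda t}\le1+e^\lambda t$ for $t\in[0,1]$. Therefore
\begin{align*}
E\Big[\exp\Big\{\lambda\sum_{j=1}^nh_\gamma(S_j)\Big\}\Big]
&\le E\Big[\prod_{j=1}^n\big(1+e^\lambda h_\gamma(S_j)\big)\Big]\\
&=1+\sum_{r=1}^ne^{\lambda r}\sum_{1\le j_1<\dots<j_r\le n}E\big[h_\gamma(S_{j_1})\cdots h_\gamma(S_{j_r})\big].
\end{align*}
Sum over $j_r,j_{r-1},\dots,j_1$ in turn, each time using the Markov property and \eqref{eq:first}. This bounds the inner sum by $(8/d)^r$, and hence the whole expression by $\sum_{r\ge0}2^{-r}=2$. The term $j=0$ contributes a further factor $e^\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
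Given $\gamma,\gamma'\in\Pi_n$, let $T=T(\gamma,\gamma')=\sum_{y\in\gamma'}h_\gamma(y)$. Then $|\gamma\cap\gamma'|\le T\le e^T$. By \eqref{eq:vacant} and Lemma \ref{lem:pair},
\[
\E[w(\gamma)w(\gamma')]=d^{-2n}e^{u(\capa(\gamma)+\capa(\gamma')-\capa(\gamma\cup\gamma'))}\le d^{-2n}e^{uT}.
\]
Consequently
\[
\E[\mathcal E_n]\le d^{-2n}\sum_{\gamma,\gamma'\in\Pi_n}e^{(u+1)T(\gamma,\gamma')}
=d^{-n}\sum_{\gamma\in\Pi_n}E\Big[\exp\Big\{(u+1)\sum_{j=0}^nh_\gamma(S_j)\Big\}\Big].
\]
Since $e^{u+1}\le e^{-3}d\le d/16$, Lemma \ref{lem:exp} with $\lambda=u+1$ bounds each expectation by $2e^{u+1}$.
\end{proof}

\section{Proof of Proposition \ref{prop:upper} (upper bound on the critical value)}\label{S5}

We show that an infinite vacant component must contain a set from a small family of sets with almost maximal capacity, and then take a union bound. In this section $d$ is large,
\[
n=\lceil d^{3/2}\rceil\qquad\text{and}\qquad r_k=4^kn\quad(k\ge0).
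\]
Call a self-avoiding nearest neighbor path \emph{chordless} if only consecutive vertices of it are neighbors in $\Z^d$.

\begin{definition}
For $x\in\Z^d$, let $\K_0(x)$ be the family of vertex sets of chordless paths that start at $x$ and have $n$ vertices. Recursively, let
\[
\K_{k+1}(x)=\big\{K\cup K':\ K\in\K_k(x),\ K'\in\K_k(x')\text{ for some $x'$ with }|x'-x|_1=3r_k\big\}.
\]
\end{definition}

By induction, every set in $\K_k(x)$ lies in $B(x,r_k-1)$. The two halves $K$ and $K'$ of a set in $\K_{k+1}(x)$ are therefore at $\ell^1$-distance greater than $r_k$. In particular every set in $\K_k(x)$ has $2^kn$ elements, and each element has at most two neighbors in the set.

\begin{lemma}\label{lem:trees}
Let $k\ge0$ and $x\in\Z^d$.
\begin{enumerate}
\item[(a)] Every infinite connected set $G\subseteq\Z^d$ with $x\in G$ contains a member of $\K_k(x)$.
\item[(b)] $\log|\K_k(x)|\le2^k\big(n\log(2d)+d\log(28n)\big)$.
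\item[(c)] Every $K\in\K_k(x)$ satisfies $\capa(K)\ge2^kn/(1+c_1d^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some vertex of $G$ is at graph distance $n-1$ from $x$ within $G$, and a shortest path to it in $G$ is chordless. This settles $k=0$. Being infinite and connected, $G$ contains a point $x'$ with $|x'-x|_1=3r_k$. Applying the statement for $k$ at $x$ and at $x'$ gives it for $k+1$.

\smallskip
(b) The number $N_k=|\K_k(x)|$ does not depend on $x$. We have $N_0\le(2d)^n$, and $N_{k+1}\le(7r_k)^dN_k^2$ because there are at most $(6r_k+1)^d$ choices for $x'$. Hence
\[
2^{-k}\log N_k\le n\log(2d)+d\sum_{j\ge0}2^{-j-1}\log(7\cdot4^jn)=n\log(2d)+d\log(28n).
\]

(c) We first check by induction on $k$ that
\begin{equation}\label{eq:sparse}
|K\cap B(y,m)|\le nm\qquad\text{for all }K\in\K_k(x),\ y\in K,\ m\ge1 .
\end{equation}
This is clear for $k=0$. Let $K\in\K_{k+1}(x)$. If $m\le r_k$, the ball meets only the half of $K$ that contains $y$, and the induction hypothesis applies. If $m>r_k$, then $|K|=2^{k+1}n\le2r_k\le nm$.

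Now fix $y\in K\in\K_k(x)$. Since $y$ has at most two neighbors in $K$, we have $P_y[X_1\in K]\le1/d$. In two steps the walk returns to $y$ with probability $1/(2d)$ and reaches any other given point with probability at most $2/(2d)^2$. So \eqref{eq:sparse} gives $P_y[X_2\in K]\le1/(2d)+n/d^2$. For $m\ge3$ it gives $P_y[X_m\in K]\le nm\rho_m$. By Proposition \ref{prop:rho},
\[
\sum_{z\in K}g(y,z)=\sum_{m\ge0}P_y[X_m\in K]\le1+\frac3{2d}+\frac n{d^2}+\frac{cn}{d^2}\le1+c_1d^{-1/2}.
\]
The claim follows from \eqref{eq:caplower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lem:trees} and \eqref{eq:vacant}, for every $k$ the probability that the origin lies in an infinite component of $\V^u$ is at most
\[
\sum_{K\in\K_k(0)}e^{-u\capa(K)}\le\exp\Big\{2^kn\Big(\log(2d)+\frac dn\log(28n)-\frac u{1+c_1d^{-1/2}}\Big)\Big\}.
\]
If the inner bracket is negative, the bound tends to $0$ as $k\to\infty$. By translation invariance, $\V^u$ then almost surely has no infinite component. Since $d/n\le d^{-1/2}$, we conclude that
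\[
u_*(d)\le(1+c_1d^{-1/2})\big(\log(2d)+d^{-1/2}\log(28n)\big)\le\log(2d)+c\,d^{-1/2}\log d .
\]
As $\log2<1$, this is at most $\log d+1$ for $d$ large.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:rho}}\label{A}

Let $d\ge6$ and $q_k=\max_xP[S_k=x]$. Adding an independent summand cannot increase the largest atom of a distribution. Hence $q_k$ is non-increasing, and since at least $\lceil m/2\rceil$ of any $m$ signs agree, $\rho_m\le q_{\lceil m/2\rceil}$.

For $x$ with non-negative coordinates that sum to $k$,
\[
P[S_k=x]=\frac{k!}{x_1!\cdots x_d!}\,d^{-k},
\]
so $q_k\le k!\,d^{-k}$. When $k=jd$ with $j\ge1$, the maximum is attained at $x=(j,\dots,j)$. Stirling's bounds $\sqrt{2\pi l}\,(l/e)^l\le l!\le e\sqrt l\,(l/e)^l$ then give
\[
q_{jd}\le e\sqrt{jd}\,(2\pi j)^{-d/2}.
\]
We use $q_k\le q_4$ for $4\le k<d$, and $q_k\le q_{jd}$ for $jd\le k<(j+1)d$, to obtain
\begin{align*}
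\sum_{k\ge2}kq_k&\le2q_2+3q_3+d^2q_4+d^2\sum_{j\ge1}(j+1)q_{jd}\\
&\le\frac4{d^2}+\frac{18}{d^3}+\frac{24}{d^2}+2e\,d^{5/2}(2\pi)^{-d/2}\sum_{j\ge1}j^{-3/2}\ \le\ \frac c{d^2}.
\end{align*}
Therefore $\sum_{m\ge3}m\rho_m\le4\sum_{k\ge2}kq_k\le c/d^2$, which is the second claim. The first follows for large $d$, because $\rho_1+2\rho_2\le3q_1=3/d$. \qed

\end{document}
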